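\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\proof}{\noindent{\it Proof}.\quad}
\newcommand{\qed}{\hfill\rule{1.2ex}{1.2ex}\par\medskip}
\newcommand{\Real}{{\bf R}}
\newcommand{\dif}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\title{\sf Singular lagrangians: existence, non-existence\\
and undecidability of gauge symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When the constraints of a singular lagrangian are effective, the arbitrary
functions in its solutions come from gauge symmetries of the action.
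We study this converse of Noether's second theorem without assuming
effectiveness. Near generic solutions, gauge symmetries account for all
the indeterminism of the linearised equations if and only if linearisation
creates no additional gauge freedom. Without this condition the converse
can fail, as it does for $\dot x^3-\lambda x^3$, and its validity cannot be
decided. Indeed, for every recursively enumerable set $W$ of natural numbers
there is a polynomial almost regular lagrangian, with a coupling constant
$r$ that does not affect the solutions, which has a gauge symmetry exactly
when $r\in W$. Thus no algorithm can tell whether a polynomial lagrangian
with finitely many variables is gauge invariant.

\bigskip\noindent
{\it MSC\,2020: 70H45, 70S10, 12H05, 03D35}
\end{abstract}

\section{Introduction}

The word ``gauge'' has two meanings in the theory of singular lagrangians.
A system has {\it gauge freedom}\/ when its general solution contains
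arbitrary functions of time; this is what Dirac's constraint algorithm
detects \cite{Dirac}. It has a {\it gauge symmetry}\/ when its action is
invariant under transformations containing arbitrary functions; by
Noether's second theorem, this amounts to an identity among the
Euler--Lagrange expressions. Gauge symmetries produce gauge freedom.
Two basic problems are to know whether all gauge freedom arises in this
way, and to find the symmetries from the lagrangian.

Much is known about how to recognise a symmetry. Gr\`acia and Pons
\cite{GP} characterise the canonical Noether symmetries by means of the
time-evolution operator $K$ along the Legendre map, and more general
generators are characterised in \cite{PG}. Existence is another matter.
The constructions of Castellani \cite{Cas} and of Henneaux, Teitelboim and
Zanelli \cite{HTZ}, and the existence theorem of Gomis, Henneaux and Pons
\cite{GHP}, rely on regularity conditions. In particular the constraints
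must be {\it effective}: they cannot appear in a form such as $x^2=0$,
whose differential vanishes on the constraint surface.

Ineffective constraints do occur, for instance in Cawley's counterexample
to Dirac's conjecture \cite{Caw} and in Chern--Simons theories \cite{MZ}.
In their study of such systems, Garc\'{\i}a and Pons \cite{GaP} had to
postulate that there are as many gauge symmetries as primary first-class
constraints, and they pointed to the lack of a general theory. Rothe and
Rothe \cite{RR} treat purely first-class systems, assuming that certain
structure functions stay finite on the constraint surface. Lyakhovich and
Sharapov \cite{LS} construct the gauge symmetries of general equations of
motion, after replacing the constraints by regular ones; but this
replacement need not respect the action. The question whether the gauge
transformations of the equations are generated by Noether symmetries is
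also raised in \cite{Vit}.

This paper gives three answers.

The first is positive. We allow ineffective constraints of any finite
order, and ask only that the linearised equations have no gauge freedom
beyond that of the full equations. Then a complete set of gauge symmetries
exists near generic solutions, and the condition is also necessary for
completeness (theorem~\ref{th-exist}). It is automatic for a positive
kinetic energy with holonomic constraints, however degenerate.

The second is that the postulate of \cite{GaP} is false in general. There
is a polynomial almost regular lagrangian with gauge freedom and with no
gauge symmetry that moves any solution (theorem~\ref{th-cubic}).

The third is that no general algorithm exists. The set of values of a
coupling constant for which a polynomial lagrangian is gauge invariant can
be any recursively enumerable set of natural numbers, while the solutions
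and the linearised equations stay the same (theorem~\ref{th-re}).

The tools come from differential algebra. The counting of degrees against
numbers of derivatives goes back to Levi and Ritt \cite{Levi,Ritt}. From
Umirbaev's work on the ideal membership problem \cite{Umi} we borrow the
idea of storing a counter of a Minsky machine as the order of a derivative,
and of testing it for zero with an auxiliary variable. His construction
uses two derivations. Here only time is available, the equations must be
variational, and all the identities among them have to be controlled.

Section~2 fixes the terminology. Section~3 proves the existence theorem,
section~4 gives the counterexamples, and section~5 deals with
undecidability. An example and some conclusions close the paper.

\section{Some facts about jets and Noether identities}

We work in local coordinates $q=(q^1,\dots,q^n)$. The jet space has
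coordinates $t$ and $q^{i(k)}$, $k\geq0$. A {\it function}\/ on it is a
smooth function of finitely many coordinates, and a neighbourhood
restricts finitely many of them. The total time-derivative is $D$, the
formal adjoint of a differential operator is denoted by~$\dagger$, and
$E_i$ are the Euler--Lagrange expressions of the lagrangian~$L$. In
sections 2 and~3, $L$ may depend on time and may have any order.

\subsubsection*{Noether identities}

A {\it Noether identity}\/ is a relation
\begin{equation}\label{NI}
\sum_i N^iE_i=0,\qquad N^i=\sum_{l}a^i_l\,D^l ,
\end{equation}
valid on an open set of the jet space, where the sums are finite and the
$a^i_l$ are functions. It holds if and only if
\begin{equation}\label{GS}
\delta_\eps q^i=(N^i)^\dagger\eps=\sum_l(-D)^l(a^i_l\,\eps)
\end{equation}
changes $L$ by a total derivative for every function $\eps(t)$. In that
case $\delta_\eps E_i$ is a combination of the $E_j$ and their total
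derivatives \cite[\S5.3]{Olver}.

We call (\ref{NI}) {\it proper}\/ if some coefficient $a^i_l$ is nonzero at
the jet of some solution. Equivalently, (\ref{GS}) moves some solution.
Identities that are not proper always exist, so by saying that $L$
{\it has a gauge symmetry}\/ we mean that it has a proper Noether identity.
The identity may be only locally defined, and may depend on time and on
derivatives of any order.

\subsubsection*{Branches of solutions}

Split the coordinates as $q=(x^1,\dots,x^{n-m},y^1,\dots,y^m)$ and choose
integers $r_a\geq0$. Let $z$ stand for $t$, the $x^{a(k)}$ with $k<r_a$,
and all the $y^{\mu(k)}$. Consider a system in solved form,
\begin{equation}\label{solved}
c^a:=x^{a(r_a)}-f^a(z)=0,\qquad a=1,\dots,n-m .
\end{equation}
Its solutions depend on the $m$ arbitrary functions $y^\mu$. The $z$ and
the $c^a_k:=D^kc^a$ form another system of coordinates on the jet space.
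Let $S$ be the set where all the $c^a_k$ vanish. Through each point of $S$
there passes a solution of (\ref{solved}).

A {\it box}\/ is an open set obtained by restricting finitely many of these
coordinates to intervals, which in the case of the $c^a_k$ must contain
zero. On a box, let $\cA$ be the ring of functions and $\cB$ the subring of
functions of $z$ alone. Let $P$ be the ideal generated by the $c^a_k$, and
$I$ the ideal generated by the $D^kE_i$. By Taylor's formula, $P$ consists
of the functions vanishing on~$S$, $\cA/P\cong\cB$, and $P/P^2$ is a free
$\cB$-module with basis~$c^a_k$.

We say that $S$ is a {\it branch}\/ with $m$ arbitrary functions if each of
its points lies in a box where
\begin{equation}\label{branch}
I\subset P,\qquad\hbox{and some power of each $c^a$ belongs to $I$.}
\end{equation}
Then the solutions of $L$ in the box are those of (\ref{solved}). The
constraints are effective when $I=P$; we do not assume this.

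Branches are what the lagrangian constraint algorithm produces where its
ranks are constant, provided that it handles ineffective constraints by
extracting roots. For a polynomial lagrangian they always occur at the
generic real points of each irreducible component of the complex solution
set. Indeed, the radical of the Euler--Lagrange ideal is a finite
intersection of prime differential ideals \cite{Ritt}. A characteristic set
of one of them can be solved for its leaders, and this gives (\ref{solved})
and (\ref{branch}) away from the other components and from the zeros of the
initials and separants.

\subsubsection*{Jacobi fields}

Let $\gamma$ be a solution in a branch $S$, defined on an open interval.
The linearisation $\cJ$ of the $E_i$ along $\gamma$ is formally
self-adjoint, and the solutions of $\cJ\delta q=0$ are the {\it Jacobi
fields}. Let $C$ be the linearisation of the $c^a$. A variation is
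{\it tangent to}\/ $S$ when $C\delta q=0$.

A function of time is {\it retarded}\/ if it vanishes on an initial part of
the interval, and {\it advanced}\/ if it vanishes on a final part. The
derivative of a family of solutions with a common past is a retarded Jacobi
field. So these fields are the infinitesimal form of gauge transformations
in Dirac's sense.

Since (\ref{solved}) is in solved form, the equation $C\delta q=\phi$ has a
retarded solution for each retarded $\phi$, and an advanced solution for
each advanced~$\phi$.

\begin{prop}\label{pr-tangent}
Every variation of the form (\ref{GS}) is tangent to $S$.
\end{prop}

\proof
The derivation $\delta=\delta_\eps$ commutes with $D$ and preserves $I$.
If $(c^a)^\nu\in I$, then $\delta^\nu\big((c^a)^\nu\big)\in I\subset P$.
Modulo $c^a$ this function equals $\nu!\,(\delta c^a)^\nu$. Hence
$\delta c^a$ vanishes on~$S$.
\qed

\section{The existence of gauge symmetries}

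\subsubsection*{A finiteness property}

Each $c^a_k$ has a power in $I$, because the radical of $I$ is stable
under~$D$. There are infinitely many of them, however, so no power of $P$
need lie in~$I$. The following substitute for Nakayama's lemma shows when
one does.

\begin{prop}\label{pr-nak}
Suppose that, on a box where (\ref{branch}) holds, $P=\fa+I+P^2$, where the
ideal $\fa$ is generated by finitely many of the $c^a_k$. Then
$P^\nu\subset I$ for some~$\nu$.
\end{prop}

\proof
Let $\fm(j,w)$ be the ideal generated by the products of $j$ factors
$c^a_k$ whose indices $k$ add up to at most~$w$. Clearly
$D\fm(j,w)\subset\fm(j,w+1)$.

The $c^a$ and the derivatives of the generators of $\fa$ are finitely many
elements of~$P$. So they all lie in $\fa+I+\fm(2,w)$ for some~$w$.
Differentiating repeatedly we get $c^a_k\in\fa+I+\fm(2,k+w)$. Substitution
of this into one factor of a product gives
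$$
\fm(j,w')\subset\fa+I+\fm(j+1,w'+w),
$$
and therefore
$$
c^a_k\in\fa+I+\fm(j,k+jw)\qquad\hbox{for every $j\geq2$.}
$$
When $j\geq k$, at least half of the factors of a generator of
$\fm(j,k+jw)$ have index at most $2(w+1)$. The finitely many coordinates
with such an index generate an ideal that is nilpotent modulo~$I$. Hence
$\fm(j,k+jw)\subset I$ for large~$j$. We conclude that $P=\fa+I$, and $\fa$
is nilpotent modulo~$I$.
\qed

\subsubsection*{The existence theorem}

\begin{teor}\label{th-exist}
Let $S$ be a branch with $m$ arbitrary functions. A dense open subset of
$S$ is covered by boxes in each of which exactly one of the following holds.
\begin{itemize}
\item[(a)]
There are $m$ Noether identities, with transformations
$\delta^1,\dots,\delta^m$, such that along every solution in the box the map
$$
(\eps_1,\dots,\eps_m)\longmapsto\sum_\alpha\delta^\alpha_{\eps_\alpha}q
$$
is a bijection from the retarded $m$-tuples onto the retarded Jacobi fields.
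\item[(b)]
Along every solution in the box there is a retarded Jacobi field that is
not tangent to~$S$.
\end{itemize}
Thus, on these boxes, the gauge symmetries generate all the retarded Jacobi
fields if and only if all these fields are tangent to~$S$.
\end{teor}

\proof
The alternatives exclude each other by proposition~\ref{pr-tangent}. It is
enough to find one suitable box inside any given box where (\ref{branch})
holds. We shall shrink the box finitely many times.

\smallskip
{\it Triangular form.}
Since $E_i\in P$, we can write $E\equiv Mc$ modulo $P^2$, where $M$ is an
$n\times(n-m)$ matrix of differential operators with coefficients
in~$\cB$. Along a solution, $\cJ=MC$.

After shrinking the box, any given operator on $S$ is either zero or has a
nowhere vanishing leading coefficient. So we can apply Euclid's algorithm
to the rows of $M$, shrinking at each step. We obtain a product $U$ of
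elementary matrices, whose inverse is also a differential operator, such
that $UM$ is in echelon form on $S$, with monic pivots. We regard $U$ as an
operator on the whole box by lifting its factors through $\cB\subset\cA$.

Suppose that some column has no pivot. Along any solution, take the
corresponding component of $\phi$ to be a nonzero function with compact
support, and the other components without pivot to be zero. Solve for the
remaining ones with zero initial data. This gives a retarded $\phi\neq0$
with $M\phi=0$. A retarded solution of $C\delta q=\phi$ then shows that (b)
holds.

From now on every column has a pivot. Then
\begin{equation}\label{UE}
UE=\binom{e}{G},\qquad e\equiv\Delta c,\quad G\equiv0\pmod{P^2},
\end{equation}
where $\Delta$ is a square upper triangular matrix with monic diagonal
entries, and $G$ has $m$ components. Denote by $U^a$ and $U^\alpha$ the rows
of $U$ that give $e^a$ and~$G^\alpha$.

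\smallskip
{\it Construction of the identities.}
Let $I_1\subset I$ be generated by the $D^ke^a$. By the form of $\Delta$,
the $\cB$-module $P/(I_1+P^2)$ is generated by the finitely many $c^a_k$
with $k$ less than the order of $\Delta_{aa}$. Proposition~\ref{pr-nak}
gives $P^\nu\subset I$, whence
\begin{equation}\label{PI}
P^{\nu+1}\subset P\,I .
\end{equation}
Moreover, $\cA/(I_1+P^{\nu+1})$ is generated over $\cB$ by the monomials of
degree at most $\nu$ in those~$c^a_k$. Let $\ell$ be the number of these
monomials.

Fix $\alpha$, and represent the classes of
$G^\alpha,DG^\alpha,\dots,D^\ell G^\alpha$ by vectors
$\beta_0,\dots,\beta_\ell\in\cB^\ell$. Shrink the box so that each family
$(\beta_0,\dots,\beta_k)$ has constant rank. At the first $k$ where the
rank does not grow, $\beta_k$ is a combination of the preceding vectors
with coefficients in~$\cB$. Hence there is a monic operator $R_\alpha$ with
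$R_\alpha G^\alpha\in I_1+P^{\nu+1}$. By (\ref{PI}),
\begin{equation}\label{ident}
R_\alpha G^\alpha=\sum_aB_ae^a+\sum_iZ^iE_i
\end{equation}
for certain operators $B_a$ and $Z^i$, the latter with coefficients in~$P$.
This is a Noether identity.

Modulo $P^2$, equation (\ref{ident}) says that $B\Delta=0$ on~$S$. As
$\Delta$ is triangular with monic diagonal, $B=0$ on~$S$. So the operator
of the identity restricts to $R_\alpha U^\alpha$ on $S$, and along solutions
\begin{equation}\label{onshell}
\delta^\alpha_\eps q=(U^\alpha)^\dagger R_\alpha^\dagger\,\eps .
\end{equation}

\smallskip
{\it Completeness.}
Along a solution, write a retarded variation as
$\delta q=U^\dagger(\phi,\psi)$, where $\phi$ has $n-m$ components and
$\psi$ has~$m$. Both are retarded and uniquely determined. By (\ref{UE}),
$U\cJ=\binom{\Delta C}{0}$, and so self-adjointness gives
$$
\cJ\delta q=(U\cJ)^\dagger(\phi,\psi)=(\Delta C)^\dagger\phi .
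$$
If this vanishes, then $\int\phi\cdot\Delta C\eta\,\dif t=0$ for every
advanced~$\eta$. But $\Delta C\eta$ can be any function with compact
support, since the equations defined by $\Delta$ and by $C$ can be solved
backwards in time. Hence $\phi=0$.

The retarded Jacobi fields are therefore the
$\sum_\alpha(U^\alpha)^\dagger\psi_\alpha$ with $\psi$ retarded. Each
$R_\alpha^\dagger$ is a bijection on retarded functions, so (a) follows
from (\ref{onshell}).
\qed

If the constraints are effective, every Jacobi field is tangent to $S$, and
we recover the classical existence result in lagrangian form at generic
points. In general the symmetries of case (a) depend on higher derivatives,
and we do not claim that they have generators on ${\rm T}^*Q$.

\subsubsection*{Holonomic constraints}

\begin{cor}\label{co-holo}
Let $L=L_0(x,\dot x)-\lambda^\alpha F_\alpha(x)$, and let $S$ be a branch on
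which the hessian of $L_0$ with respect to the velocities is nondegenerate
on ${\rm Ker}\,\dif F$. Then only case (a) occurs. This applies whenever
the hessian is definite.
\end{cor}

\proof
Shrink the box so that $\dif F$ has constant rank on~$S$. The Jacobi
equations are
$$
\dif F\,\delta x=0,\qquad\cJ_0\,\delta x=\delta\lambda^\alpha\,\dif F_\alpha,
$$
where the leading coefficient of the second-order operator $\cJ_0$ is minus
the hessian. Write $\delta x=B(t)s(t)$, the columns of $B$ being a frame of
${\rm Ker}\,\dif F$. Then $B^\top\cJ_0Bs=0$ is an equation in normal form,
so a retarded Jacobi field has $\delta x=0$ and
$\delta\lambda^\alpha\dif F_\alpha=0$. It follows that
$(x,\lambda+\tau\,\delta\lambda)$ is a solution for all~$\tau$. On compact
intervals it stays in the box, hence in $S$, for small~$\tau$. So the field
is tangent to~$S$.
\qed

\section{Gauge freedom without gauge symmetry}

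In case (b) the extra Jacobi fields cannot come from symmetries. One might
still expect the true gauge freedom to do so. We now show that it need not.

\subsubsection*{A cubic lagrangian}

Consider
\begin{equation}\label{cubic}
L=\dot x^3-\lambda x^3,\qquad
E_\lambda=-x^3,\qquad E_x=-3e,\quad e=D(\dot x^2)+\lambda x^2 .
\end{equation}
Its solutions are $x=0$ with $\lambda(t)$ arbitrary. To study a Noether
identity at one of them, we fix the values of $t$ and of the jet of
$\lambda$, and take Taylor series in $x,\dot x,\ddot x,\dots$ at the origin.
The derivatives $D^le$ are computed before these values are fixed.

\begin{prop}\label{pr-cubic}
Give any real values to $\lambda,\dot\lambda,\dots$, and suppose that a
finite sum
$$
\sum_lA_l\,D^le+\sum_lB_l\,D^l(x^3)
$$
vanishes, where $A_l$, $B_l$ are formal power series in finitely many
derivatives of~$x$. Then the $A_l$ have no terms of degree $0$ or~$1$, and
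the $B_l$ have no constant terms.
\end{prop}

\proof
Give $x^{(j)}$ weight~$j$. Then $D^le$ is $D^{l+1}(\dot x^2)$, of weight
$l+3$, plus terms of weight at most~$l$. The part of degree~2 of the
relation is $\sum A_l(0)D^le=0$, and its terms of highest weight show that
all $A_l(0)$ vanish.

The part of degree~3 has the form
$\sum A_{lj}\,x^{(j)}D^le+\sum B_l(0)D^l(x^3)=0$. If its coefficients are
not all zero, the terms of highest weight give a relation
$$
\sum_{j+l+3=w}A_{lj}\,x^{(j)}D^{l+1}(\dot x^2)+b\,D^w(x^3)=0
$$
whose coefficients are not all zero. Substitute
$x=\sum_{i=1}^3\theta_i\exp(\xi_it)$, put $t=0$, and take the coefficient
of $\theta_1\theta_2\theta_3$. On the plane $\xi_1+\xi_2+\xi_3=1$ we obtain
$$
h(\xi_1)\xi_2\xi_3+h(\xi_2)\xi_3\xi_1+h(\xi_3)\xi_1\xi_2+3b=0,
\qquad
h(\xi)=\sum_{j+l+3=w}A_{lj}\,\xi^j(1-\xi)^{l+1}.
$$
The point $(1,0,0)$ gives $b=0$. The line $\xi_3=0$ then gives $h(0)=0$.
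So $h=\xi k(\xi)$, with $k(\xi_1)+k(\xi_2)+k(\xi_3)=0$ on the plane.
Differentiating along the plane we find $k'(\xi_1)=k'(\xi_2)$, so $k$ is
affine. It vanishes at $1/3$, by the relation, and at $1$, by the
definition of~$h$. Hence $h=0$. The polynomials $\xi^j(1-\xi)^{w-2-j}$ are
linearly independent, so all the $A_{lj}$ vanish, a contradiction.
\qed

Thus (\ref{cubic}) has no proper Noether identity. It does have identities
that move no solution, such as $3\dot xE_\lambda-xDE_\lambda=0$.

\subsubsection*{Passage to an almost regular lagrangian}

The Legendre map of (\ref{cubic}) does not have constant rank, but this is
inessential. Let $L=F(x,\dot x,\lambda)$, where $x$ and $\lambda$ now stand
for several variables and $F$ is a polynomial whose monomials have degree
at least~3 in $(x,\dot x)$. Suppose that the solutions of $L$ are exactly
the paths with $x=0$. Define
\begin{equation}\label{tilde}
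\widetilde L=p\cdot(\dot x-v)+F(x,v,\lambda),
\end{equation}
with configuration variables $(x,v,p,\lambda)$. It is affine in the
velocities. Its Legendre map is therefore a submersion with connected
fibres onto the graph of a 1-form; that is, $\widetilde L$ is almost
regular.

\begin{prop}\label{pr-affine}
The solutions of $\widetilde L$ are the paths with $x=v=p=0$. The
lagrangian $\widetilde L$ has a gauge symmetry if and only if $L$ has one.
\end{prop}

\proof
We have $\widetilde E_p=\dot x-v$ and
$\widetilde E_v=\partial F/\partial v-p$. Modulo these expressions and
their derivatives, $\widetilde E_x$ and $\widetilde E_\lambda$ coincide
with $E_x$ and~$E_\lambda$. This gives the solutions. It also turns a
proper identity of $L$ into a proper identity of~$\widetilde L$.

Conversely, suppose that $L$ has no proper identity, and take an identity
of~$\widetilde L$. The substitution $v=\dot x$, $p=\partial F/\partial\dot x$
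turns it into an identity of~$L$. So the coefficients of
$D^l\widetilde E_x$ and $D^l\widetilde E_\lambda$ vanish on solutions. At
the jet of a solution, the part of the identity that is linear in the
derivatives of $(x,v,p)$ is then
$$
\sum_la^p_l\cdot(x^{(l+1)}-v^{(l)})-\sum_la^v_l\cdot p^{(l)}=0 .
$$
Hence the remaining coefficients vanish there too.
\qed

Propositions \ref{pr-cubic} and \ref{pr-affine} prove the following.

\begin{teor}\label{th-cubic}
The almost regular lagrangian $p(\dot x-v)+v^3-\lambda x^3$ has gauge
freedom, since $\lambda(t)$ is arbitrary in its solutions, but it has no
gauge symmetry.
\qed
\end{teor}

On the final constraint submanifold, the momentum of $\lambda$ is a primary
first-class constraint. Nevertheless no generator
$G=\sum_k\eps^{(k)}G_k$ satisfying the condition $K\cdot G=0$ of \cite{GP}
moves a solution, because such a generator gives a transformation
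(\ref{GS}).

\subsubsection*{A relativistic field}

The proof of theorem~\ref{th-exist} uses that ordinary differential
equations in normal form have finitely many initial data. The theorem does
not extend to field theory. On Minkowski space of dimension $d\geq2$, with
coordinates $X^\mu$, consider
\begin{equation}\label{field}
L=\partial_\mu\varphi\,\partial^\mu\varphi-\lambda\varphi^2 .
\end{equation}
The solutions are $\varphi=0$ with $\lambda$ arbitrary. The Jacobi equation
is $(\Box+\lambda)\delta\varphi=0$, so Jacobi fields that vanish in the
past are tangent to the set of solutions. Noether identities are defined as
before, with partial derivatives.

\begin{prop}
The lagrangian (\ref{field}) has no proper Noether identity.
\end{prop}

\proof
Write an identity as
$\sum_\beta A^\beta\partial_\beta(\Box\varphi+\lambda\varphi)
+\sum_\beta B^\beta\partial_\beta(\varphi^2)=0$. Fix a point, which we take
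as the origin, and a jet of $\lambda$, and expand in the derivatives
of~$\varphi$. The linear part shows, by its terms of highest order, that
$A^\beta(0)=0$. Put $B=\sum B^\beta(0)\partial_\beta$. By polarising the
quadratic part we get $B(\varphi_1\varphi_2)=0$ at the origin, for any two
formal power series solutions of $(\Box+\lambda)\varphi=0$.

The operator $\Box$ maps the homogeneous polynomials of degree $i+2$ onto
those of degree~$i$. So for every null vector $k$ and every $j\geq0$ there
is a formal solution with lowest term $(k\cdot X)^j$. If $B\neq0$ has order
$N$, its principal part therefore annihilates
$(k\cdot X)^j(k'\cdot X)^{N-j}$ for all $j$ and all null $k,k'$. Then its
principal symbol vanishes at $k+k'$. These sums fill an open set, a
contradiction.
\qed

\section{Gauge symmetries and computability}

We now attach several multipliers to copies of (\ref{cubic}), in such a way
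that a Noether identity has to reproduce a computation.

\subsubsection*{Counter programs}

A counter program acts on counters $c=0,1,\dots,k$, $k\geq1$, which hold
natural numbers. It has finitely many instructions $i=1,2,\dots$, each of
one of two types:
\begin{itemize}
\item[I.] increase counter $c$ by one and go to instruction $i'$;
\item[II.] if counter $c$ is positive, decrease it by one and go to $i'$;
otherwise go to~$i''$.
\end{itemize}
The program starts at instruction~1 with all counters zero, and runs
forever. Such programs can simulate any Turing machine \cite{Minsky}.

We label each instruction as {\it plain}, {\it count}\/ or {\it test}. On
executing a test, the program is said to {\it list}\/ the number of count
instructions executed since the previous test, or since the start. Every
recursively enumerable set $W$ of natural numbers is the set listed by some
program. Indeed, run an enumeration of $W$ with plain instructions. When it
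produces a number, copy it to a spare counter, empty this counter by a loop
containing one count instruction, execute a test, and resume.

We reserve counter~0 as a {\it clock}. The original program does not use
it, and we insert on each exit of each instruction a plain instruction that
increases it. Thus the clock is never decreased or tested for zero, and of
any two consecutive instructions one increases it.

Fix such a program for $W$, and a real number~$r$. To instruction $i$ we
attach the linear map of $\Real^2$ given by
$$
\Theta_i(\omega_1,\omega_2)=
\begin{cases}
(\omega_1,\omega_2)&\hbox{if $i$ is plain,}\\
(\omega_1+\omega_2,\omega_2)&\hbox{if $i$ is a count,}\\
(0,\omega_1-r\omega_2)&\hbox{if $i$ is a test.}
\end{cases}
$$
Let $i_N$ and $m_c(N)$ be the instruction and the counters after $N$ steps.
Let $\omega^N$ be the result of applying the maps of these $N$ steps to
$(0,1)$. By induction,
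\begin{equation}\label{weight}
\omega^N=\prod_j(n_j-r)\;(n,1),
\end{equation}
where the $n_j$ are the numbers listed so far and $n$ is the number of
counts since the last test. Hence {\it $\omega^N=0$ for some $N$ if and
only if $r\in W$}.

\subsubsection*{The lagrangian of a program}

Take variables $u^1_i,u^2_i$ for each instruction, $a_c,b_c$ for each
counter, and three more variables $w_1,w_2,w_3$. We denote all of them
collectively by~$x_j$. For $\omega\in\Real^2$ put
$$
g_i(\omega)=(\omega_1u^1_i+\omega_2u^2_i)\,w_1w_2w_3 .
$$
Let $F_\alpha$ run over the following polynomials, where $\omega$ takes the
values $(1,0)$ and $(0,1)$, and $c$ is the counter of instruction~$i$:
\begin{subequations}\label{F}
\begin{align}
&Dg_i(\omega)&&\hbox{for every $i$,}\label{Fa}\\
&g_i(\omega)\,a_c-g_{i'}(\Theta_i\omega)\,\dot a_c
 &&\hbox{for $i$ of type I,}\label{Fb}\\
&g_i(\omega)\,\dot a_c-g_{i'}(\Theta_i\omega)\,a_c
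 &&\hbox{for $i$ of type II,}\label{Fc}\\
&\big(g_i(\omega)-g_{i''}(\Theta_i\omega)\big)\,a_cb_c
 &&\hbox{for $i$ of type II,}\label{Fd}\\
&F_*=g_1(0,1)\textstyle\prod_{c=0}^ka_cb_c .\label{Fe}
\end{align}
\end{subequations}
With a multiplier $\lambda_j$ for each $x_j$, and a multiplier $y^\alpha$
for each $F_\alpha$, define
\begin{equation}\label{Lr}
L_r=\sum_j(\dot x_j^3-\lambda_jx_j^3)+\sum_\alpha y^\alpha F_\alpha .
\end{equation}
This is a first-order lagrangian, affine in~$r$. The equations of the
$\lambda_j$ force $x=0$, and then all the other equations hold. So the
solutions are $x=0$ with arbitrary multipliers, whatever the value of~$r$.

\begin{prop}\label{pr-yes}
If $r\in W$, then $L_r$ has a proper Noether identity with polynomial
coefficients.
\end{prop}

\proof
Let $I_0$ be the polynomial ideal generated by
(\ref{Fa})--(\ref{Fd}) and their derivatives. Put
$$
F^N=g_{i_N}(\omega^N)\prod_ca_c^{(m_c(N))}b_c,
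$$
so that $F^0=F_*$. Modulo $I_0$ the $g_i(\omega)$ are constants. Hence the
$m$-th derivatives of (\ref{Fb}) and (\ref{Fc}) give, respectively,
$$
g_i(\omega)a_c^{(m)}\equiv g_{i'}(\Theta_i\omega)a_c^{(m+1)},\qquad
g_i(\omega)a_c^{(m+1)}\equiv g_{i'}(\Theta_i\omega)a_c^{(m)} ,
$$
while (\ref{Fd}) performs an instruction of type~II on an empty counter.
Thus $F^N\equiv F^{N+1}$ for every~$N$. If $r\in W$, some $F^N$ is zero, and
so $F_*\in I_0$. Since $F_\alpha$ is the Euler--Lagrange expression of
$y^\alpha$, this is a Noether identity in which $F_*$ has coefficient~1.
\qed

The converse is the main point. We have to exclude identities of every
kind, including those that involve the equations of the~$x_j$.

\subsubsection*{Removing the equations of the $x_j$}

Take a Noether identity of $L_r$ and the jet of a solution. As in
section~4, fix $t$ and the jets of the multipliers, and expand in the
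derivatives of the~$x_j$. We get a relation among formal power series with
real coefficients,
\begin{equation}\label{formal}
\sum_{j,l}A^j_l\,D^lE_{x_j}+\sum_{j,l}B^j_l\,D^l(x_j^3)
+\sum_{\alpha,l}\Gamma^\alpha_l\,D^lF_\alpha=0 .
\end{equation}
We must study the constant terms of $A^j_l$, $B^j_l$ and~$\Gamma^\alpha_l$.
The degree of a monomial in $x_j$ will count all the derivatives of~$x_j$.
Let $\cK$ be the ideal of series all of whose monomials have degree at
least~2 in some variable.

\begin{prop}\label{pr-rigid}
In (\ref{formal}), $A^j_l(0)=B^j_l(0)=0$, and
$\sum_{\alpha,l}\Gamma^\alpha_lD^lF_\alpha\in\cK$.
\end{prop}

\proof
Write $E_{x_j}=-3e_j+V_j$, where $e_j=D(\dot x_j^2)+\lambda_jx_j^2$ and
$V_j$ comes from $\sum y^\alpha F_\alpha$. Every monomial of $F_\alpha$
contains $w_1$, $w_2$ and~$w_3$. So every monomial of $D^lV_j$ contains
those of the three that are different from~$x_j$.

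Fix $j$. Let $\cK_j$ be the ideal of series all of whose monomials either
contain some $w_s\neq x_j$, or have degree at least~2 in a variable other
than~$x_j$. It contains the $D^lF_\alpha$. It contains all the $D^lV_{j'}$,
since their monomials involve at least two of the~$w_s$. It also contains
$D^le_{j'}$ and $D^l(x_{j'}^3)$ for $j'\neq j$. Therefore
$$
-3\sum_lA^j_lD^le_j+\sum_lB^j_lD^l(x_j^3)\in\cK_j .
$$
Take the coefficient of any monomial in the other variables that is not in
$\cK_j$, and apply proposition~\ref{pr-cubic}. We find that $B^j_l(0)=0$,
and that each monomial of $A^j_l$ either lies in $\cK_j$ or has degree at
least~2 in~$x_j$. In particular $A^j_l(0)=0$.

So each monomial of $A^j_l$ either lies in $\cK$ or contains some
$w_s\neq x_j$. In both cases its product with $D^lV_j$ lies in~$\cK$. Since
$D^le_j$ and $D^l(x_j^3)$ also lie in $\cK$, the last assertion follows
from (\ref{formal}).
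\qed

\subsubsection*{The transition operator}

Let $V$ be the free module over
$\Real[\xi_0,\eta_0,\dots,\xi_k,\eta_k]$ with two generators
$[i,(1,0)]$ and $[i,(0,1)]$ for each instruction. Define $[i,\omega]$ by
linearity in~$\omega$.

For a given $c$, each polynomial can be written uniquely as $\xi_cH+Z$,
where $Z$ is a polynomial in $\xi_c+\eta_c$ and the variables with index
different from~$c$. (Setting $\xi_c=0$ determines~$Z$.) So we can define an
$\Real$-linear operator $T$ on $V$ by
\begin{align*}
T\big(H[i,\omega]\big)&=\xi_cH\,[i',\Theta_i\omega]
 &&\hbox{for $i$ of type I,}\\
T\big((\xi_cH+Z)[i,\omega]\big)&=H\,[i',\Theta_i\omega]+Z\,[i'',\Theta_i\omega]
 &&\hbox{for $i$ of type II.}
\end{align*}
By the properties of the clock, $T$ commutes with multiplication by $\xi_0$
and preserves the degree in $\eta_0$, and $T^2V\subset\xi_0V$. The element
$v_0=[1,(0,1)]$ satisfies
\begin{equation}\label{orbit}
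T^Nv_0=\prod_c\xi_c^{m_c(N)}\,[i_N,\omega^N].
\end{equation}

\begin{prop}\label{pr-T}
The operator $1-T$ is injective. If $v_0=(1-T)v$ with $v\in V$, then
$r\in W$ and $v=\sum_NT^Nv_0$.
\end{prop}

\proof
We have $T^{2N}V\subset\xi_0^NV$. So $v=Tv$ implies that $v$ is divisible
by every power of $\xi_0$, that is, $v=0$.

If $v_0=(1-T)v$, then $v=\sum_{N<N'}T^Nv_0+T^{N'}v$ for every~$N'$. Thus
$v=\sum_NT^Nv_0$ as a power series in~$\xi_0$. The program never returns to
the same instruction with the same counters, because its clock is
unbounded. Hence the terms (\ref{orbit}) cannot cancel each other. As $v$
is a polynomial, some $\omega^N$ vanishes, and $r\in W$ by (\ref{weight}).
\qed

\begin{prop}\label{pr-no}
In (\ref{formal}), $\Gamma^\alpha_l(0)=0$ for $\alpha\neq*$. If some
$\Gamma^*_l(0)$ is nonzero, then $r\in W$.
\end{prop}

\proof
Let $Y$ be a subset of the variables $a_c,b_c$, and let $Y_\alpha$ be the
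set of those that occur in~$F_\alpha$. Consider the monomials of degree one
in the $u$'s taken together, of degree one in each $w_s$ and in each
variable of $Y$, and of degree zero in the rest. None of them lies
in~$\cK$. So, by proposition~\ref{pr-rigid}, the corresponding part of
$\sum\Gamma^\alpha_lD^lF_\alpha$ vanishes:
\begin{equation}\label{relY}
\sum_{\alpha:\,Y_\alpha\subset Y}\ \sum_l\Gamma^\alpha_{l,Y}\,D^lF_\alpha=0 .
\end{equation}
Here $\Gamma^\alpha_{l,Y}$ is the part of $\Gamma^\alpha_l$ that has degree
one in each variable of $Y\setminus Y_\alpha$ and contains no other
variable. When $Y_\alpha=Y$ it is $\Gamma^\alpha_l(0)$.

For $Y=\emptyset$ only the polynomials (\ref{Fa}) occur. Their derivatives
are linearly independent, so $\Gamma^\alpha_l(0)=0$ for them.

For any other $Y$, multiply (\ref{relY}) by the product of the variables
$a_c,b_c$ that are not in~$Y$. Set to zero the derivatives of positive
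order of the $u$'s and the $w$'s, and make the identification
$$
g_i(\omega)\prod_ca_c^{(m_c)}b_c^{(n_c)}\ \longleftrightarrow\
\prod_c\xi_c^{m_c}\eta_c^{n_c}\,[i,\omega]\in V .
$$
The terms coming from (\ref{Fa}) disappear. On each other $F_\alpha$, the
operator $D$ becomes multiplication by the sum $\sigma_\alpha$ of the
$\xi_c,\eta_c$ that correspond to~$Y_\alpha$. Hence the contributions of
(\ref{Fb}), (\ref{Fc}) and (\ref{Fd}) are, respectively,
$$
(1-T)\big(H_\alpha[i,\omega]\big),\qquad
(1-T)\big(\xi_cH_\alpha[i,\omega]\big),\qquad
(1-T)\big(Z_\alpha[i,\omega]\big),
$$
where $Z_\alpha$ depends on $\xi_c,\eta_c$ only through $\xi_c+\eta_c$. When
$Y_\alpha=Y$, the polynomial $H_\alpha$ or $Z_\alpha$ equals
$\sum_l\Gamma^\alpha_l(0)\,\sigma_\alpha^l$. Let $v$ be the sum of all the
arguments of $1-T$ above. By the uniqueness of the decomposition
$\xi_cH+Z$, $v$ vanishes only if every $H_\alpha$ and $Z_\alpha$ does.

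If $Y=Y_\alpha$ with $\alpha\neq*$, then $F_*$ does not occur, and
(\ref{relY}) becomes $(1-T)v=0$. By proposition~\ref{pr-T}, $v=0$, and so
$\Gamma^\alpha_l(0)=0$.

If $Y=Y_*$, it becomes
\begin{equation}\label{last}
(1-T)v+\sum_l\Gamma^*_l(0)\Big(\sum_c(\xi_c+\eta_c)\Big)^lv_0=0 .
\end{equation}
Suppose that $l$ is the largest index with $\Gamma^*_l(0)\neq0$. The
coefficient of $\eta_0^l$ in (\ref{last}) shows that $v_0\in(1-T)V$. Hence
$r\in W$.
\qed

\subsubsection*{The undecidability theorem}

\begin{teor}\label{th-re}
For every recursively enumerable set $W$ of natural numbers there are
polynomials $L'$, $L''$ with integer coefficients, in finitely many
configuration variables and their velocities, such that for every real $r$:
\begin{itemize}
\item[(i)] the lagrangian $L'+rL''$ is affine in the velocities, and hence
almost regular;
\item[(ii)] its Legendre map, its solutions and its Jacobi equations do not
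depend on~$r$, and its solutions contain arbitrary functions;
\item[(iii)] if $r\in W$ it has a gauge symmetry with polynomial
coefficients, and if $r\notin W$ it has no gauge symmetry at all.
\end{itemize}
\end{teor}

\proof
Apply the construction (\ref{tilde}) to $L_r$, with $(\lambda_j,y^\alpha)$
as multipliers. In $\widetilde L_r$ the parameter $r$ occurs only in terms
without velocities and of degree at least~5 in $(x,v)$. This gives (i)
and~(ii).

By proposition~\ref{pr-yes}, $L_r$ has a proper polynomial identity when
$r\in W$. By propositions \ref{pr-rigid} and \ref{pr-no}, it has no proper
identity when $r\notin W$. Proposition~\ref{pr-affine} transfers both
facts to $\widetilde L_r$, and its proof preserves polynomial coefficients.
\qed

For instance, there is a polynomial lagrangian that is gauge invariant
exactly when its coupling constant is a prime number. Taking for $W$ a set
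that is not recursive we obtain the following.

\begin{cor}\label{co-undec}
No algorithm decides whether an almost regular polynomial lagrangian with
integer coefficients has a gauge symmetry. This remains true for a certain
fixed number of variables and a certain fixed degree, and even if the
general solution is given. In particular, the number of independent gauge
symmetries is not computable.
\qed
\end{cor}

The proof also shows that the symmetries must contain very many
derivatives. Suppose that a proper identity of $L_r$ involves only $D^l$
with $l\leq N$, with coefficients depending on derivatives of order at
most~$N$. Then $v$ in (\ref{last}) has degree at most $N$ in~$\xi_0$. By
proposition~\ref{pr-T} and (\ref{orbit}), the program lists $r$ before its
clock exceeds~$N$. So, when $W$ is not recursive, the least order of a
gauge symmetry of $L_r$, $r\in W$, is bounded by no computable function
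of~$r$.

\section{An example}

We illustrate theorem~\ref{th-exist} with Cawley's lagrangian \cite{Caw},
$$
L=\dot x_1\dot x_2+\tfrac12\,y\,x_2^2,\qquad
E_1=-\ddot x_2,\quad E_2=yx_2-\ddot x_1,\quad E_y=\tfrac12x_2^2 .
$$
The solutions form a branch with $c^1=\ddot x_1$, $c^2=x_2$, and one
arbitrary function~$y$. The equations are already in the form (\ref{UE}):
$$
-E_2=c^1-yc^2,\qquad -E_1=D^2c^2,\qquad G=E_y\in P^2 .
$$
Modulo $E_1$ and its derivatives, all the $D^kG$ lie in the span of
$x_2^2$, $x_2\dot x_2$ and~$\dot x_2^2$. The first relation among them
gives the identity
$$
D^3E_y+3\dot x_2E_1+x_2DE_1=0,
$$
that is, the symmetry
$$
\delta x_1=2\dot x_2\,\eps-x_2\,\dot\eps,\qquad\delta x_2=0,\qquad
\delta y=-\eps^{(3)} .
$$
The retarded Jacobi fields have $\delta x_1=\delta x_2=0$ with $\delta y$
arbitrary, and each of them comes from exactly one retarded~$\eps$.

Likewise, corollary~\ref{co-holo} applies to $\dot x^2-\lambda x^2$, the
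one-dimensional version of the conformal particle considered in \cite{GP}.
Its gauge symmetry is
$$
\delta x=\eps\dot x-\tfrac12\dot\eps x,\qquad
\delta\lambda=\eps\dot\lambda+2\dot\eps\lambda+\tfrac12\eps^{(3)} .
$$
This lagrangian has the same solutions as (\ref{cubic}), which has no gauge
symmetry. Its analogue in field theory is (\ref{field}), which has none
either.

\section{Conclusions}

Ineffective constraints are not by themselves an obstacle to the converse
of Noether's second theorem in mechanics. If the linearised equations have
no extra gauge freedom, the ineffectiveness is confined to finitely many
directions, and finitely many derivatives of the gauge parameters absorb
it. This provides the existence theorem that was missing in \cite{GaP},
locally and near generic solutions. We have not addressed its extension to
the remaining points of a branch.

If the linearised equations do have extra gauge freedom, the two meanings
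of ``gauge'' separate. The constraint submanifolds, the solutions and the
Jacobi equations no longer determine whether the action has a gauge
symmetry, and no computation from the lagrangian can settle this in
general. Any procedure that finds the gauge symmetries of a lagrangian must
therefore restrict its input, or else sometimes fail to terminate.

\end{document}
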